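\documentstyle{elsart}
\newcommand{\tr}{{\rm tr}\,}
\newcommand{\E}{{\bf E}}

\begin{document}

\begin{frontmatter}

\title{Crossover to Non-universal Dirac Spectra to All Orders in the
Finite-Volume Expansion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chiral random matrix theory describes of order $f_\pi^2L^2$ of the lowest
Dirac eigenvalues in a box of size $L$. We determine how this description
fails. For all three chiral symmetry classes, and to all orders in the
$\epsilon$-expansion of the chiral effective theory, the non-universal
corrections to all spectral correlation functions amount to one random
change of the spectral variable. We calculate its distribution to leading
order throughout the crossover region. At order $L^{-4}$ it is a
fluctuation of the condensate. This gives the corrections to the
disconnected susceptibility, the number variance and the individual
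eigenvalue distributions in closed form, and shows that quenched eigenvalue
ratios are corrected only at order $L^{-6}$. We also bound the crossover
scale by an exact lattice inequality which does not use the effective
theory.
\end{abstract}


\end{frontmatter}

\maketitle

The smallest eigenvalues of the lattice Dirac operator follow chiral random
matrix theory (chRMT), see the review~\cite{VW}. The agreement ends at a
scale $\lambda_{\rm RMT}$, the analogue of the Thouless energy~\cite{Th}.
Berbenni-Bitsch et al.~\cite{BB1} located this scale in quenched SU(2) with
staggered fermions and found
$\lambda_{\rm RMT}/\Delta\approx0.3f_\pi^2L^2$, where $\Delta$ is the mean
level spacing. The $L^2$ law was also seen for SU(3)~\cite{SU3} and in the
bulk of the spectrum, where it disappears if each configuration is unfolded
separately~\cite{GMMW}. These findings leave a question open: What replaces
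the joint eigenvalue distribution of chRMT when universality is lost?

Several partial answers exist. One-loop chiral perturbation theory gives the
susceptibilities and the smooth part of the two-point
function~\cite{BB2,TV}, but does not resolve individual levels. The
$\epsilon$-expansion, with $\epsilon=1/(f_\pi L)$, does resolve them. At
order $\epsilon^2$ it only renormalizes the condensate~\cite{GL}, and the
density at this order has been joined to the perturbative one~\cite{DF}. The
non-universal terms in the action at order $\epsilon^4$ are known for
QCD~\cite{Han,LHW}, but their effect on even the smallest eigenvalue was
left as an open problem in Ref.~\cite{LBHW}. In mesoscopic physics, the
methods of Kravtsov and Mirlin~\cite{KM} and of Andreev and
Altshuler~\cite{AA} give the leading corrections to the two-point function.
Takahashi~\cite{Tak} applied them to the one- and two-point functions of the
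chiral unitary class.

In this Letter we answer the question for all correlation functions, all
three classes and all orders in $\epsilon$. Let $x_k=\lambda_kV\Sigma$ be
the distinct positive eigenvalues in microscopic units, with $V=L^4$ and
$\Delta=\pi/(V\Sigma)$. In the quenched theory we shall find that
\begin{equation}
\varphi(x_k)=y_k\ ,\qquad \varphi(x)=x+b_1x-b_3x^3+b_5x^5-\cdots\ ,
\label{main}
\end{equation}
where the $y_k$ follow chRMT and the $b_d$ are random coefficients
independent of the $y_k$. Sea quarks add a reweighting factor. As in
Refs.~\cite{BB2,TV,DF}, we assume that the chiral effective theory applies
to valence quarks. Equation~(\ref{main}) is an identity between asymptotic
series for correlation functions, in which the $b_d$ are specified by their
moments. We make no claim about convergence, and we present no new lattice
data.

We begin with the generating functional. In the sector with $\nu$ zero modes
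it is the pure-gauge average
\begin{equation}
Z(M)=\Bigl\langle\prod_fD(u_f)^{n_f}\Bigr\rangle\ ,\qquad
D(u)=u^\nu\prod_k(x_k^2+u^2)\ .
\label{Z}
\end{equation}
Here $M$ is the diagonal matrix of the masses $u_f=m_fV\Sigma$. Quarks have
$n_f=1$ and bosonic ghosts have $n_f=-\beta_{\rm D}/2$, where
$\beta_{\rm D}=1,2,4$ is the Dyson index. The valence quarks and ghosts
cancel in $n=\sum_fn_f$, so that $n=0$ in the quenched theory. We write
$\gamma=4/\beta_{\rm D}$ and normalize the supertrace by
$\tr M^d=\sum_fn_fu_f^d$. For $\beta_{\rm D}=1$ this is half the usual
supertrace. The effective Lagrangian is~\cite{pq}
\begin{equation}
{\cal L}=\frac{f_\pi^2}{4}\Bigl[\tr\partial_\mu U\partial_\mu U^{-1}
-\alpha(\tr U^{-1}\partial_\mu U)^2\Bigr]
-\frac1{2V}\tr M(U+U^{-1})+\cdots\ ,
\label{L}
\end{equation}
where the dots stand for all higher products of supertraces allowed by the
symmetries. For $\beta_{\rm D}\ne2$ the field obeys $U=\tilde U$. The tilde
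denotes the transpose for $\beta_{\rm D}=4$ (the case of Ref.~\cite{BB1})
and the quaternion dual for $\beta_{\rm D}=1$. The singlet coupling enters
through $\kappa=\alpha/(1+n\alpha)$.

We treat two situations together. For staggered fermions at fixed lattice
spacing, quenched or not, the axial U(1) symmetry is exact, $\nu=0$, and
$\kappa$ is a low-energy constant. For dynamical quarks with an axial
anomaly, the non-constant singlet modes decouple and $\kappa=1/n$. We do not
consider the quenched continuum theory, which has an additional singlet
mass. The constant mode gives
\begin{equation}
Z_0(M)=\int dU\,w(U)\ ,\qquad
w(U)=\exp\Bigl[\nu\,\tr\ln U+\frac12\tr M(U+U^{-1})\Bigr]\ .
\label{Z0}
\end{equation}
For any number of quarks and ghosts and ${\rm Re}\,u_f>0$, this integral
equals the microscopic limit of Eq.\,(\ref{Z}) in chRMT, up to a constant
factor~\cite{equiv,KKG}. Quantities with an index 0 will refer to chRMT.

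The derivation of Eq.\,(\ref{main}) has three steps. First we integrate out
the non-constant modes in dimensional regularization. We write the field as
$ge^{i\xi}\tilde g$, where $g$ is constant and $\xi$ has no zero-momentum
part ($\tilde g=1$ for $\beta_{\rm D}=2$). From now on $U=g\tilde g$. By
chiral symmetry, $g$ and $M$ occur in the vertices only as $\tilde gMg$ and
$g^{-1}M\tilde g^{-1}$. A common similarity transformation turns these into
\begin{equation}
A=MU\ ,\qquad B=U^{-1}M\ ,\qquad {\rm with}\quad AB=M^2\ .
\end{equation}
We call a product of $A$'s and $B$'s a word, and a polynomial in traces of
words a trace polynomial. Its degree is the number of letters. Wick
contractions only join traces, split them, or reverse words. Therefore
\begin{equation}
Z(M)=\int dU\,w(U)\,{\cal O}(A,B)\ ,
\label{O}
\end{equation}
where each order of $\cal O$ is a trace polynomial. Its coefficients depend
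on the flavor content only through $\tr1=n$. They are thus the same for any
number of valence quarks.

A propagator is of order $\epsilon^2$. A vertex with $2j_v$ derivatives and
$d_v$ masses is of order $\epsilon^{2j_v+4d_v-4}$, and the Jacobian counts
as a vertex with $j_v=2$, $d_v=0$. Up to logarithms, a connected diagram
with $l$ loops and degree $d=\sum_vd_v$ is therefore of order
\begin{equation}
\epsilon^{2d+2q}\ ,\qquad q=l-1+\sum_v(j_v+d_v-1)\ .
\label{count}
\end{equation}
Vertices with a single leg vanish because $\xi$ has no zero mode. The only
term with $q=-1$ is then the mass term already contained in $w$, and all
terms in $\cal O$ have $q\ge0$.

In the second step we reduce $\cal O$ to a normal form. We write
$F\simeq F'$ if $\int dU\,w\,(F-F')=0$. Let $Y$ be a word and $Y^R$ the
reversed word. For $\beta_{\rm D}\ne2$ we have $\tilde A=UAU^{-1}$ and
$\tilde B=UBU^{-1}$. Hence $\tilde Y=UY^RU^{-1}$ and $\tr Y^R=\tr Y$, and
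the variation
\begin{equation}
\delta U=UY+\tilde YU=UX\ ,\qquad X=Y+Y^R\ ,
\label{var}
\end{equation}
respects $U=\tilde U$. For $\beta_{\rm D}=2$ we take $\delta U=UX$ with
$X=2Y$. In all cases
\begin{equation}
\delta A=AX\ ,\qquad\delta B=-XB\ ,\qquad
\delta\ln w=\tr[(A-B)Y]+2\nu\,\tr Y\ .
\end{equation}
Let $\delta_{ij}$ be the variation obtained by replacing $Y$ in
$UY+\tilde YU$, or in $2UY$, by the constant matrix unit $e_{ij}$. It is a
flavor rotation and leaves the measure invariant. There are no boundary
terms, since $w$ decays faster than any power of $U^{\pm1}$ in the
non-compact directions. For any trace polynomial $F$ we thus have
$\int dU\sum_{ij}\delta_{ij}(Y_{ij}wF)=0$.

The variation of $wF$ contributes $\delta(wF)$ to this identity. For the
variation of $Y_{ij}$ we use, for $\beta_{\rm D}\ne2$,
\[
\delta_{ij}A=A(e_{ij}+U^{-1}\tilde e_{ij}U)\ ,\qquad
\delta_{ij}B=-(e_{ij}+U^{-1}\tilde e_{ij}U)B\ ,
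\]
\[
\sum_{ij}(Pe_{ij}Q)_{ij}={\rm Tr}P\;{\rm Tr}Q\ ,\qquad
\sum_{ij}(P\tilde e_{ij}Q)_{ij}=\pm{\rm Tr}\,\tilde PQ\ .
\]
Here Tr is the unnormalized trace. The upper sign holds for the transpose
and the lower sign for the dual. For $\beta_{\rm D}=2$ only the $e_{ij}$
term is present, with a factor of two. For supermatrices the sums carry the
usual grading signs, and traces and transposes become the graded ones. All
three cases are covered by
\begin{equation}
\Gamma(Y_1,Y_2)=\gamma\,\tr Y_1\,\tr Y_2+(2-\gamma)\,\tr Y_1^RY_2\ ,
\end{equation}
and we arrive at
\begin{eqnarray}
F\,\tr[(A-B)Y]&\simeq&-\delta F-2\nu F\,\tr Y
-F\sum_{Y=Y_1AY_2}\Gamma(Y_1A,Y_2)\nonumber\\
&&+F\sum_{Y=Y_1BY_2}\Gamma(Y_1,BY_2)\ .
\label{SD}
\end{eqnarray}
The sums run over the positions of the letters $A$ and $B$ in $Y$.

Schwinger--Dyson equations for the integral~(\ref{Z0}) are a familiar
tool~\cite{Vir}. What matters here is that the right-hand side of
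Eq.\,(\ref{SD}) has a lower degree than the left-hand side. By cyclicity of
the trace, any letter $A$ in any trace may therefore be exchanged for $B$,
or vice versa, at the cost of terms of lower degree. We use this freedom to
make the letters alternate. Since $AB=M^2$, the trace of any word of length
$d$ is then replaced by
\begin{equation}
\tau_d=\tr M^d\quad(d\ {\rm even})\ ,\qquad
\tau_d=\frac12\tr M^d(U+U^{-1})\quad(d\ {\rm odd})\ .
\end{equation}
For odd $d$ we have averaged over the two alternating words. The terms of
lower degree are again trace polynomials. Induction on the degree gives
\begin{equation}
{\cal O}(A,B)\simeq{\cal Q}(\tau_1,\tau_2,\tau_3,\ldots)\ ,
\label{Q}
\end{equation}
where each order of $\cal Q$ is a polynomial. The reduction involves only
$\gamma$, $\nu$ and $n$, so $\cal Q$ is also independent of the number of
valence quarks. For example, at degree two,
\begin{eqnarray}
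[\tr(A-B)]^2&\simeq&4\nu^2n^2-4\tau_1\ ,\nonumber\\
\tr(A^2+B^2)&\simeq&2\tau_2+4\nu^2n-2(\gamma n+2-\gamma)\tau_1\ .
\label{two}
\end{eqnarray}

In the third step we extract the spectrum. We normalize ${\cal Q}(0)=1$ and
define an average $\E$ over variables $b_d$ by its moment generating
function,
\begin{equation}
\E\exp\sum_{d\ge1}b_d\tau_d={\cal Q}(\tau_1,\tau_2,\ldots)\ .
\label{E}
\end{equation}
Only the linearity of $\E$ is needed, not its positivity. The reduction
never raises the degree, so Eq.\,(\ref{count}) implies that
$\E\,b_{d_1}\cdots b_{d_s}$ is at most of order
$\epsilon^{2(d_1+\cdots+d_s)}$. Let $\Phi(u)=\sum_db_du^d$, with even and
odd parts $\Phi_\pm$. The even $\tau_d$ do not depend on $U$, and the odd
ones have the form of the mass term in $w$. Hence, up to a constant factor,
\begin{equation}
Z(M)=\E\left[e^{\tr\Phi_+(M)}\,Z_0\bigl(M+\Phi_-(M)\bigr)\right]\ .
\label{master}
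\end{equation}

Consider the quenched case and let $R(u)=\partial_u\ln D(u)$. We
differentiate with respect to $k$ valence masses and then let the valence
and ghost determinants cancel. This gives
\begin{equation}
\Bigl\langle\prod_{i=1}^kR(u_i)\Bigr\rangle=
\E\Bigl\langle\prod_{i=1}^k\Bigl\{\Phi_+'(u_i)+[1+\Phi_-'(u_i)]\,
R\bigl(u_i+\Phi_-(u_i)\bigr)\Bigr\}\Bigr\rangle_0\ .
\label{R}
\end{equation}
The discontinuity of $R$ at $u=ix$, $x>0$, is $2\pi\sum_j\delta(x-x_j)$.
Each order of Eq.\,(\ref{R}) is a finite sum of polynomials times
derivatives of chRMT correlators, so discontinuities can be taken term by
term. The function $\Phi_+'$ has none, and $u+\Phi_-(u)$ maps $ix$ to
$i\varphi(x)$. The discontinuity of each curly bracket is therefore
$2\pi\varphi'(x)\sum_j\delta(\varphi(x)-y_j)$. For the $k$-point densities
we obtain
\begin{equation}
\rho_k(x_1,\ldots,x_k)=\E\Bigl[\rho_k^0\bigl(\varphi(x_1),\ldots,
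\varphi(x_k)\bigr)\prod_{i=1}^k\varphi'(x_i)\Bigr]\ ,
\label{rho}
\end{equation}
with the same $\E$ for every $k$. This is the precise form of
Eq.\,(\ref{main}). Gap probabilities and individual eigenvalue distributions
follow by inclusion and exclusion. With sea masses $M_s$ the same steps
apply. The function $\rho_k^0$ is then evaluated at the masses
$M_s'=M_s+\Phi_-(M_s)$, and $\E$ is reweighted by the normalized factor
$e^{\tr\Phi_+(M_s)}Z_0(M_s')$.

We have not found Eqs.\,(\ref{master}) and (\ref{rho}) in the literature,
but they have relatives. Double-trace terms of Wilson chiral perturbation
theory have been traded for a fluctuating mass~\cite{ADSV}. A random overall
scale has been built into chiral matrix models~\cite{Kan}, and collective
fluctuations of the density account for deviations from random matrix
statistics in the SYK model~\cite{JV}. Finite-size corrections in the
classical ensembles have been written as differential operators acting on
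the limit law~\cite{Bor}.

The quenched limit can be tested against an exact result. Take the chiral
Gaussian unitary ensemble built from a $K\times K$ matrix with entries of
unit variance, and put $x=2\sqrt K\lambda$. Its supersymmetric
representation~\cite{KKG} is Eq.\,(\ref{O}) with
${\cal O}=\exp\tr[K\ln(1+B/2K)-B/2]$. For $n=\nu=0$ and $\gamma=2$,
Eq.\,(\ref{SD}) gives
\[
\tr B^2\simeq\tau_2\ ,\qquad
(\tr B^2)^2\simeq\tau_2^2-4\,\tr B^3\ ,\qquad
\tr B^3\simeq\tau_3-2\tau_1^2+2\tau_1\ .
\]
Thus ${\cal Q}=e^{-\tau_2/8K}[1+(\tau_3-2\tau_1^2+2\tau_1)/(96K^2)]$ through
order $K^{-2}$. By Eq.\,(\ref{rho}), the probability $G_0=e^{-x^2/4}$ that
$[0,x]$ is empty acquires the correction
$[(2x-x^3)G_0'-2x^2G_0'']/(96K^2)$. The terms cancel, as they must, since
$G_0$ is exact for every $K$~\cite{Ede}.

We now calculate the distribution of $\varphi$ in the gauge theory. The
leading order of every moment comes from the terms with $q=0$ in
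Eq.\,(\ref{count}). The right-hand side of Eq.\,(\ref{SD}) raises $q$, so at
this order we may simply replace each word of length $d$ by $\tau_d$. The
connected terms with $q=0$ are the one-loop determinant and the contact
terms of second order in $M$. With $H=(A+B)/2$, the quadratic action is
\begin{equation}
\frac12\sum_{p\ne0}\Bigl[\omega_p(\tr\xi_p\xi_{-p}
+\alpha\,\tr\xi_p\,\tr\xi_{-p})+\tr H\xi_p\xi_{-p}\Bigr]\ ,\qquad
\omega_p=\frac12f_\pi^2Vp^2\ .
\end{equation}
The determinant is a series in traces, so it suffices to evaluate it for an
ordinary diagonal matrix $H$ with entries $h_a$. Each pair $a<b$ has
$\gamma$ real modes with eigenvalue $\omega_p+(h_a+h_b)/2$. The diagonal
modes are coupled by a term of rank one. The logarithm of $\cal Q$ is thus
\begin{eqnarray}
W&=&-\sum_{p\ne0}\biggl[\frac\gamma4\sum_{a,b}
\ln\Bigl(1+\frac{h_a+h_b}{2\omega_p}\Bigr)
+\frac{2-\gamma}4\sum_a\ln\Bigl(1+\frac{h_a}{\omega_p}\Bigr)\nonumber\\
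&&\qquad+\frac12\ln\Bigl(1-\kappa\sum_a\frac{h_a}{\omega_p+h_a}\Bigr)\biggr]
+\frac c2(\tr H)^2+c'\,\tr H^2\ ,
\label{W}
\end{eqnarray}
with $\tr H^d$ read as $\tau_d$. The contact terms $c,c'\propto1/V$ absorb
the logarithmic divergences. For $\gamma=2$ and $\kappa=1/n$, the quadratic
part of $W$ reproduces the loop contributions to the constants $\Upsilon_6$,
$\Upsilon_8$ and ${\cal H}_2$ of Ref.~\cite{LHW}.

Equation~(\ref{E}) now reads $\E\,e^{\tr\Phi(H)}=e^W$. The first and fourth
terms of $W$ are quadratic in the traces and are generated by a Gaussian
process. For the third we use $\E\,e^{s\eta^2/2}=(1-s)^{-1/2}$, where $\eta$
is a standard normal variable. The solution is
\begin{eqnarray}
\Phi(u)&=&\Xi(u)+c'u^2+\sum_{p\ne0}\biggl[\frac\kappa2\,
\frac{\eta_p^2\,u}{\omega_p+u}
-\frac{2-\gamma}4\ln\Bigl(1+\frac u{\omega_p}\Bigr)\nonumber\\
&&\hspace*{100pt}-\frac{\gamma n}2\ln\Bigl(1+\frac u{2\omega_p}\Bigr)\biggr]\ ,
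\label{Phi}
\end{eqnarray}
and $\varphi(x)=x+{\rm Im}\,\Phi(ix)$. The $\eta_p$ are independent standard
normal variables, and $\Xi$ is an independent centered Gaussian process with
\begin{equation}
\E\,\Xi(u)\Xi(v)=c\,uv-\frac\gamma2\sum_{p\ne0}
\ln\left[1-\frac{uv}{(2\omega_p+u)(2\omega_p+v)}\right]\ .
\label{cov}
\end{equation}
These formulas sum all terms $(\epsilon^2x)^d$. Together with
Eq.\,(\ref{rho}) they give every correlation function, including its
oscillating part, in the crossover region $x\sim f_\pi^2L^2$.

For fixed $x$ the result is simpler still. Through order $\epsilon^4$ the
only moments which enter $\varphi$ are $\E b_1$ and $\E b_1^2$. We absorb
the first into an effective condensate, which is used in $x$ and $u$ in all
fixed-order formulas below. Then $\varphi(x)=tx$, where $t$ has mean one and
variance
\begin{equation}
\sigma^2=c+\frac{1+\beta_{\rm D}\kappa^2}{2\beta_{\rm D}}
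\sum_{p\ne0}\frac1{\omega_p^2}
=\frac{1+\beta_{\rm D}\kappa^2}{4\pi^2\beta_{\rm D}f_\pi^4L^4}\,
\ln\frac L{L_0}\ .
\label{sigma}
\end{equation}
We have used $V^{-1}\sum_{p\ne0}p^{-4}=(8\pi^2)^{-1}\ln L+{\rm const}$, and
the length $L_0$ replaces $c$. The first non-universal correction to every
microscopic eigenvalue statistic is thus fixed by the single number
$\sigma^2$.

Our first application is the quenched disconnected susceptibility. In the
scaled units of Ref.~\cite{BB1}, $\chi^{\rm disc}$ is the variance of
$R(u)$. Let $g_0(u)$ and $\chi_0(u)$ be the mean and variance of $R$ in
chRMT. Through order $\epsilon^4$, Eq.\,(\ref{R}) gives
$\chi^{\rm disc}=\E[t^2\chi_0(tu)]+{\rm Var}[t\,g_0(tu)]$, that is,
\begin{equation}
\chi^{\rm disc}=\chi_0+\sigma^2\Bigl\{\frac12(u^2\chi_0)''
+[(ug_0)']^2\Bigr\}+O(\epsilon^6)\ .
\label{chi}
\end{equation}
For $\beta_{\rm D}=4$ and $\nu=0$ the required functions are~\cite{BB1,BB2}
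\begin{eqnarray}
g_0&=&2u\,(I_0K_0+I_1K_1-\bar IK_0)\ ,\nonumber\\
\chi_0&=&1-I_0K_0+(K_0-2uK_1)\bar I-g_0^2\ ,
\end{eqnarray}
where the modified Bessel functions have argument $2u$ and
$\bar I=\int_0^1ds\,I_0(2su)$.

Equation~(\ref{chi}) determines the ratio
$r=(\chi^{\rm disc}-\chi_0)/\chi_0$ studied in Ref.~\cite{BB1}, including
the range $u\le O(1)$ which ordinary chiral perturbation theory cannot
reach. The deviation has no threshold. Since $\chi_0\propto u^2\ln u$ at
small $u$, we find $r\to6\sigma^2$ for $u\to0$. For large $u$ we have
$g_0\to1$ and $\chi_0\to1/(2\beta_{\rm D}u^2)$, so that
$r\to2\beta_{\rm D}\sigma^2u^2$. This joins the known perturbative
result~\cite{BB2,TV}. A given small deviation $r$ is reached at
\begin{equation}
\frac{\lambda_{\rm RMT}}\Delta=\frac u\pi\approx f_\pi^2L^2
\left[\frac{2r}{(1+\beta_{\rm D}\kappa^2)\ln(L/L_0)}\right]^{1/2}\ ,
\label{scale}
\end{equation}
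provided that $1\ll u\ll\omega_{\rm min}=2\pi^2f_\pi^2L^2$.

There are therefore two scales. At the scale~(\ref{scale}) the fluctuation
of the overall factor $t$ becomes visible. The shape of the spectrum is
changed only by $b_3,b_5,\ldots$, which shift the levels by a mean spacing
at $x\sim\omega_{\rm min}$. For the $10^4$ lattice at $\beta=2.0$, the value
$f_\pi=0.154$ of Ref.~\cite{BB2} gives $\omega_{\rm min}\approx47$. The
onset $u\approx7$ reported in Ref.~\cite{BB1} lies well below this.

Next we consider the number variance. Let $S_0(x)$ and $v_0(x)$ be the chRMT
mean and variance of the number of levels in $[0,x]$. To all orders,
Eq.\,(\ref{rho}) gives $S=\E\,S_0(\varphi)$ and
$\Sigma^2(0,S)=\E\,v_0(\varphi)+{\rm Var}\,S_0(\varphi)$. Through order
$\epsilon^4$ this becomes
\begin{equation}
S=S_0+\frac{\sigma^2}2x^2S_0''\ ,\qquad
\Sigma^2(0,S)=v_0+\sigma^2x^2\Bigl[(S_0')^2+\frac12v_0''\Bigr]\ .
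\end{equation}
For $1\ll\pi S\ll\omega_{\rm min}$ the excess over chRMT is $\sigma^2S^2$,
with the same $\sigma$ as in Eq.\,(\ref{chi}). This explains why the two
observables gave compatible scales in Ref.~\cite{BB1}. In the crossover
region $S_0(y)$ equals $y/\pi$ plus a constant, up to terms which vanish for
large $y$. The excess is then $\pi^{-2}{\rm Var}\,\varphi(\pi S)$, and
Eqs.\,(\ref{Phi}) and (\ref{cov}) give
\begin{equation}
{\rm Var}\,\varphi(x)=cx^2+\sum_{p\ne0}\left[\frac1{2\beta_{\rm D}}
\ln\Bigl(1+\frac{x^2}{\omega_p^2}\Bigr)
+\frac{\kappa^2}2\frac{x^2\omega_p^2}{(\omega_p^2+x^2)^2}\right]\ .
\end{equation}
For $\beta_{\rm D}=2$ this smooth part was treated in Ref.~\cite{TV}. For
$\kappa=0$ the map is Gaussian, and an oscillation $\cos2x$ of the density
is damped by
$e^{-2{\rm Var}\,\varphi}=e^{-2cx^2}\prod_{p\ne0}
(1+x^2/\omega_p^2)^{-1/\beta_{\rm D}}$. Spectral determinants of the type
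found in Refs.~\cite{AA,Tak} thus arise from the same random map.

The distribution $P_k$ of the $k$-th eigenvalue follows just as directly.
With sea quarks, through order $\epsilon^4$,
\begin{equation}
P_k(x)=P_k^0(x;M_s)+\frac{\sigma^2}2\Bigl[\partial_t^2
+2\bigl(\partial_t\ln Z_0(tM_s)\bigr)\partial_t\Bigr]\,
tP_k^0(tx;tM_s)\Big|_{t=1}\ .
\label{Pk}
\end{equation}
This solves the problem of Ref.~\cite{LBHW} at zero chemical potential, for
every $k$ and $\nu$. In the notation of Refs.~\cite{LHW,LBHW}, with the
low-energy constants of the partially quenched theory,
$\sigma^2=-8\Upsilon_6$. By Eq.\,(\ref{two}), the other two non-universal
couplings merely multiply the effective condensate by
$1+4\Upsilon_7+4n\Upsilon_8$. They produce no deviation from chRMT at this
order.

In the quenched theory $t$ cancels from eigenvalue ratios. Their entire
joint distribution is therefore that of chRMT through order $\epsilon^4$.
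The first correction follows from $x_k=y_k/t+b_3y_k^3+\cdots$ and from
$\E b_3$ as given by Eq.\,(\ref{Phi}). For example,
\begin{equation}
\frac{\langle\lambda_k\rangle}{\langle\lambda_j\rangle}
\frac{\langle y_j\rangle_0}{\langle y_k\rangle_0}
=1+\frac{6\kappa+\gamma-2}{12}
\left[\frac{\langle y_k^3\rangle_0}{\langle y_k\rangle_0}
-\frac{\langle y_j^3\rangle_0}{\langle y_j\rangle_0}\right]
\sum_{p\ne0}\frac1{\omega_p^3}+O(\epsilon^8)\ .
\label{ratios}
\end{equation}
The sum converges and is proportional to $(f_\pi L)^{-6}$.

Finally, we show without the effective theory that the crossover cannot be
postponed beyond $u\sim L^2$. In lattice units, the quenched Wilson weight
is $e^{\beta{\cal A}}$, where $\cal A$ is the sum of the $6V$ normalized
plaquettes. We put $\langle{\cal A}\rangle=6V\Pi(\beta)$, so that
${\rm Var}\,{\cal A}=6V\Pi'$. At fixed $m>0$ the quantity
$T=\sum_k2m/(\lambda_k^2+m^2)$ is positive and has no explicit dependence on
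$\beta$. The Cauchy--Schwarz inequality gives
\begin{equation}
|\partial_\beta\langle T\rangle|=|{\rm Cov}(T,{\cal A})|
\le(6V\Pi'\,{\rm Var}\,T)^{1/2}\ .
\end{equation}
This is the Cram\'er--Rao bound, used here in the spirit of
Ref.~\cite{CCFS}. We divide by $\langle T\rangle$, integrate from $\beta_1$
to $\beta_2$, and apply the Cauchy--Schwarz inequality to
$\int d\beta\,\sqrt{\Pi'}$. For every $V$ and $m$ the result is
\begin{equation}
\max_{\beta_1\le\beta\le\beta_2}\frac{{\rm Var}\,T}{\langle T\rangle^2}
\ge\frac CV\ ,\qquad
C=\frac{\ln^2(\langle T\rangle_{\beta_1}/\langle T\rangle_{\beta_2})}
{6(\beta_2-\beta_1)[\Pi(\beta_2)-\Pi(\beta_1)]}\ .
\label{bound}
\end{equation}
Since $|\Pi|\le1$, the number $C$ stays away from zero as long as the ratio
of the two condensates stays away from one. In chRMT the relative variance
tends to $1/(2\beta_{\rm D}u^2)$. Suppose that the lattice value exceeds
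this by at most a factor $1+r$ throughout the interval. Then the smallest
value of $u=mV\Sigma(\beta)$ in the interval obeys
$u\le L^2[(1+r)/(2\beta_{\rm D}C)]^{1/2}$. The bound is one-sided, and it
makes no reference to Goldstone modes. In four dimensions, an $L^2$ law
alone is therefore not evidence of diffusive behavior.

To summarize, to all orders in the $\epsilon$-expansion the microscopic
Dirac spectrum is a chRMT spectrum seen through a random smooth map. In this
sense all deviations from universality are fluctuations of the unfolding, as
was observed empirically in the bulk~\cite{GMMW}. We have calculated the map
to leading order in the crossover region. At order $L^{-4}$ it reduces to a
dilation with the variance~(\ref{sigma}).

These results can be tested on existing ensembles. Once $\sigma^2$ has been
fitted to Eq.\,(\ref{chi}), the corrections to the number variance and to
every $P_k$ contain no free parameter. It would also be useful to extend the
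reduction~(\ref{Q}) to an imaginary chemical potential, which introduces
further letters into the words.

\end{document}
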